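\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Hodge Numbers of the Moduli Spaces of Vector Bundles over a Curve in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}[prop]{LEMMA}
\newtheorem{cor}[prop]{COROLLARY}
\newtheorem{thm}[prop]{THEOREM}
\newtheorem{REM}[prop]{Remark}
\newenvironment{rem}{\begin{REM}\upshape}{\end{REM}}
\newenvironment{pf}{\noindent{\bf PROOF:} }{\hfill$\Box$\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mnd}{\mathcal{M}(n,d)}
\newcommand{\mond}{\mathcal{M}_{\Lambda}(n,d)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\WN}{\mathcal{W}_N}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Pic}{\operatorname{Pic}}
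\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\colim}{\operatorname{colim}}
\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over a field $k$. For coprime $n$ and $d$, write $\mnd$ for the moduli space of stable bundles of rank $n$ and degree $d$ on $C$, and $\mond$ for the fibre of the determinant map over a line bundle $\Lambda$ of degree $d$. Both are smooth and projective in every characteristic. Their Betti numbers were found by Harder and Narasimhan \cite{HN} and Desale and Ramanan \cite{DR}, and again by Atiyah and Bott \cite{AB}. For $k=\mathbf{C}$, Earl and Kirwan \cite[Theorem 1]{EK} went on to compute the Hodge--Poincar\'e polynomial
\[HP(X)(x,y)=\sum_{p,q}\dim_k H^q(X,\Omega^p)\,x^py^q\]
of $X=\mnd$. It is $(1-xy)F_{n,d}$, where the series $F_{n,d}$ are defined for all $n\geq 1$ and all $d$ by
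\begin{equation}\label{rec}
F_{n,d}=\frac{\prod_{l=1}^n(1+x^ly^{l-1})^g(1+x^{l-1}y^l)^g}{(1-x^ny^n)\prod_{l=1}^{n-1}(1-x^ly^l)^2}
-\sum_{\mu\neq\mu_0}(xy)^{d_\mu}\prod_{j=1}^sF_{n_j,d_j}.
\end{equation}
Here $\mu$ runs over the Harder--Narasimhan types. These are the sequences $((n_1,d_1),\dots,(n_s,d_s))$ with $n_j\geq1$, with sum $(n,d)$ and with $d_1/n_1>\dots>d_s/n_s$. The type with $s=1$ is $\mu_0$, and
\[d_\mu=\sum_{j<i}\bigl(n_id_j-n_jd_i+n_in_j(g-1)\bigr).\]

In this note we remove the hypothesis on the ground field. We prove that the formula holds in every characteristic, and so does its analogue for $\mond$, even when the characteristic divides $n$. For arbitrary $n$ and $d$ we show that $F_{n,d}$ gives the Hodge numbers of the stack of semistable bundles (Theorem \ref{main}). For a family of curves over any noetherian base, the Hodge cohomology of all these spaces is locally free and the Hodge--de Rham spectral sequence degenerates (Theorem \ref{family}). Behind these results is a lift of (\ref{rec}) to an isomorphism of motives with integer coefficients (Theorem \ref{motive}). As applications we determine the crystalline cohomology of $\mnd$ and $\mond$ up to isomorphism of $F$-crystals, and show that for $n\geq2$ these varieties are ordinary exactly when $C$ is.

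Spreading out from $\mathbf{C}$ gives the Hodge numbers of $\mnd$ only outside an unspecified finite set of characteristics, depending on $g$, $n$ and $d$. Hodge numbers can jump under reduction modulo a prime, and neither point counts nor motives with rational coefficients detect this. Atiyah and Bott proved that the complex moduli spaces have torsion-free integral cohomology, but this property need not pass to the crystalline cohomology of a smooth reduction \cite[\S2]{BMS}.

Our method is to approximate two stacks by smooth projective varieties. For the stack of all bundles we use the spaces of matrix divisors of Bifet, Ghione and Letizia \cite{BGL}. The usual inclusions between these spaces do not respect the codimensions of their cells, and we get round this by enlarging the ambient bundle one summand at a time. For the semistable stack we use framed bundles, as Mozgovoy and Reineke \cite{MR} do over $\mathbf{C}$. The Harder--Narasimhan stratification then splits for reasons of weight, in the sense of Bondarko \cite{Bo}.

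The closest earlier results are motivic. Del Ba\~no \cite{Ba} obtained (\ref{rec}) and its closed solution for classes in a completed Grothendieck ring of Chow motives, in a form which uses exterior powers of $h^1(C)$ and hence rational coefficients. Behrend and Dhillon \cite{BD} found the class of the stack of bundles in a completed Grothendieck ring of varieties. Hoskins and Pepin Lehalleur conjectured a formula for the motive of this stack with general coefficients \cite{HP1}, and proved it with rational coefficients \cite{HP2}. Proposition \ref{bun} proves it with integer coefficients over a perfect field. Over $\mathbf{C}$ the theorem of \cite{EK} has been extended in two other directions, to intersection cohomology in \cite{MR} and to reductive structure groups in \cite{LS}.

Section 1 contains the two approximations and the isomorphism of motives. In Section 2 we deduce the results on Hodge numbers. Section 3 computes crystalline cohomology, with explicit answers for $n=2,3$, and Section 4 treats Newton polygons.

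\section{The Two Approximations}

In this section $k$ is perfect and $C$ has a rational point $o$, except where we allow a more general base. Let $J$ be the Jacobian of $C$, let $\Pic^d\cong J$ be the degree $d$ component of the Picard scheme, and let $C^{(m)}$ be the $m$th symmetric power.

We work in Voevodsky's category of effective motives with integer coefficients \cite{MVW,BV}. Its objects are the complexes of Nisnevich sheaves with transfers whose homology sheaves are homotopy invariant. We write $M(X)$ for the motive of $X$ and $A\{j\}$ for $A(j)[2j]$. All colimits are homotopy colimits. We use the following standard facts.

(a) Call a morphism {\em $c$-connected} if its cone has no homology sheaves in degrees less than $c$. This property is preserved by composition and by colimits, and a morphism which is $c$-connected for all $c$ is an isomorphism. For $X$ smooth, $M(X)\{c\}$ has no homology in degrees less than $c$, since it is a summand of $M(X\times\Gm^c)[c]$.

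(b) Let $X$ and $Y$ be smooth and projective, with $Y$ of pure dimension $e$. Then $M(X)$ is compact and
\[\Hom(M(X),M(Y)[i])=H^{2e+i}(X\times Y,\Z(e)).\]
This group is $CH^e(X\times Y)$ for $i=0$ and is zero for $i>0$. In particular effective Chow motives form a full subcategory. Resolution of singularities is not needed here; see \cite[\S6.7]{BV} and \cite[Lecture 19]{MVW}.

(c) A smooth algebraic stack has a motive, obtained by regarding it as a Nisnevich sheaf of groupoids \cite{CDH}. Our stacks will be increasing unions of open substacks $[X/G]$, with $X$ a smooth variety and $G$ a product of general linear groups. The motive of the union is the colimit of the $M([X/G])$, and $M([X/G])$ is the colimit of the bar construction $M(X\times G^\bullet)$. Products go to tensor products, and $M(B\Gm)=\bigoplus_{j\geq0}\Z\{j\}$. The projection of a Zariski locally trivial bundle of affine spaces, or of a vector bundle stack, induces an isomorphism. A smooth closed substack $Z\subset X$ of codimension $c$ gives a Gysin triangle
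\[M(X\setminus Z)\to M(X)\to M(Z)\{c\}\to M(X\setminus Z)[1].\]
For varieties this triangle is natural for morphisms transverse to $Z$ \cite{De}. If $Z$ is any closed substack of codimension at least $c$, then $M(X\setminus Z)\to M(X)$ is $c$-connected, as one sees by cutting $Z$ into smooth pieces.

Call a motive {\em pure} if it is isomorphic to $\bigoplus_{j\geq0}A_j\{j\}$ with each $A_j$ an effective Chow motive. By (b),
\begin{equation}\label{van}
\Hom(A,B[1])=0\qquad\mbox{when $A$ and $B$ are pure.}
\end{equation}

\begin{lem}\label{split}
Let $X$ be a stack as in (c), and the union of open substacks $\emptyset=U_0\subset U_1\subset\cdots$ of finite type. Suppose that $Z_r=U_r\setminus U_{r-1}$ is smooth of codimension $c_r$, that $M(Z_r)$ is pure, and that each integer occurs only finitely often among the $c_r$. Then
\[M(X)\cong\bigoplus_rM(Z_r)\{c_r\},\]
and $M(U_1)\to M(X)$ is the inclusion of the first summand.
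\end{lem}

\begin{pf}
By induction $M(U_{r-1})$ is pure, so the Gysin triangle of $Z_r\subset U_r$ splits by (\ref{van}). Now take the colimit.
\end{pf}

The lemma applies to the Bia\l ynicki-Birula decomposition of a smooth projective variety with an action of $\Gm$ \cite[Theorem 3.2]{Br}. The cell attracted to a fixed component $F$ as $t\to0$ is a Zariski locally trivial bundle of affine spaces over $F$. Its normal space at a point of $F$ is the part of the tangent space of negative weight. We may take $U_1$ to be any union of open cells.

Let $\B(n,d)$ be the stack of bundles of rank $n$ and degree $d$, and $\B^{ss}(n,d)$ the open substack of semistable ones. The determinant $\B(n,d)\to\Pic^d$ is smooth in every characteristic, because the trace $\mathcal{E}nd\,E\to\OO_C$ is surjective and so is surjective on $H^1$. To treat fixed and varying determinants together, take any smooth projective variety $T$ with a morphism to $\Pic^d$. A subscript $T$ will denote base change along this morphism, and a subscript $\Lambda$ the case in which $T$ is the point $[\Lambda]$. As $\Pic^d$ is a scheme, every object of $\B_\Lambda(n,d)$ keeps its scalar automorphisms.

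\begin{prop}\label{bun}
There is an isomorphism
\[M(\B_T(n,d))\cong M(T)\otimes M(B\Gm)\otimes\bigotimes_{i=1}^{n-1}\Bigl(\bigoplus_{m\geq0}M(C^{(m)})\{im\}\Bigr).\]
\end{prop}

\begin{pf}
For $a\in\Z^n$ put $L_i=\OO(a_io)$ and $V=L_1\oplus\dots\oplus L_n$. Let $Q(a)$ be the Quot scheme of subsheaves $E\subset V$ of rank $n$ and degree $d$. These have colength $m=\sum a_i-d$, and we always assume that $m>n(2g-2)$. The scheme $Q(a)$ is projective, and it is smooth because $\Ext^1(E,V/E)=0$. If $e_i$ is the $i$th basis vector of $\Z^n$, there is a closed immersion $Q(a)\to Q(a+e_i)$ over $\B(n,d)$.

(i) {\em The determinant $Q(a)\to\Pic^d$ is smooth.} Its differential is the restriction of the trace to the kernel of $\Ext^1(E,E)\to\Ext^1(E,V)$. Suppose that a nonzero $\omega\in H^0(K_C)$ annihilates the image. By Serre duality $\omega:E\to E\otimes K_C$ extends to a map $V\to E\otimes K_C$, which must still be multiplication by $\omega$. Then $V(-\operatorname{div}\omega)\subset E$, contradicting $m>n(2g-2)$. Hence $Q_T(a)$ is smooth and projective.

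(ii) {\em The cells.} Let $t\in\Gm$ act on $L_i$ by $t^{-i}$. As in \cite{BGL}, the fixed subsheaves are the sums $\bigoplus L_i(-D_i)$ with $D_i$ effective. So the fixed locus of $Q_T(a)$ is the disjoint union of the varieties
\[F(\mm)=T\times_{\Pic^d}\bigl(C^{(m_1)}\times\dots\times C^{(m_n)}\bigr),\qquad m_1+\dots+m_n=m.\]
The part of the tangent space of negative weight is $\bigoplus_{i<j}\Hom(L_i(-D_i),L_j|_{D_j})$. The cell of $F(\mm)$ therefore has codimension
\[c(\mm)=m_2+2m_3+\dots+(n-1)m_n.\]
The limit of $E$ as $t\to0$ is its associated graded for the filtration $V_j=L_1\oplus\dots\oplus L_j$. Thus $E$ lies in the cell of $F(\mm)$ exactly when $V/(E+V_j)$ has length $m_{j+1}+\dots+m_n$ for $1\leq j<n$. These lengths are upper semicontinuous, and their sum is $c(\mm)$. Hence the union $U_c(a)$ of the cells of codimension at most $c$ is open, and each cell of codimension $c$ is open and closed in $U_c(a)\setminus U_{c-1}(a)$.

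(iii) {\em Enlarging one summand.} The immersion $Q_T(a)\to Q_T(a+e_1)$ is equivariant. It does not change the sheaves $V/(E+V_j)$ for $j\geq1$, and on fixed points it replaces $D_1$ by $D_1+o$. So the preimage of the cell of $F(\mm)$ is the cell of $F(\mm-e_1)$, which is empty if $m_1=0$ and otherwise has the same codimension. The map of normal bundles is injective at fixed points, where it is an inclusion of weight spaces, and hence bijective there. The locus where it is bijective is open and invariant, so it is the whole cell. The immersion is therefore transverse to the cells and compatible with their Gysin triangles.

It follows that the cone of $M(Q_T(a))\to M(Q_T(a+e_1))$ is an iterated extension of the cones of the maps
\begin{equation}\label{step}
M(F(\mm-e_1))\{c(\mm)\}\to M(F(\mm))\{c(\mm)\},\qquad \textstyle\sum m_i=m+1.
\end{equation}
Put $X(\mm)=T\times C^{(m_2)}\times\dots\times C^{(m_n)}$. If $m_1\geq2g$, then $F(\mm)$ is the projectivisation of a vector bundle of rank $m_1-g+1$ on $X(\mm)$, and $F(\mm-e_1)$ is that of a subbundle of corank one. In this case (\ref{step}) is split injective with cone $M(X(\mm))\{m_1-g+c(\mm)\}$. For any $m_1$ the map (\ref{step}) is $c(\mm)$-connected. Since $c(\mm)\geq m+1-m_1$, we conclude that $M(Q_T(a))\to M(Q_T(a+e_1))$ is $(m-2g)$-connected.

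Now let $N_c=\colim_rM(U_c(a+re_1))$. The same description shows that the cone of $N_{c-1}\to N_c$ is
\[\bigoplus M(X(\mm))\otimes M(B\Gm)\{c\},\]
where the sum is over all $(m_2,\dots,m_n)$ with $c(\mm)=c$. This is pure, so by induction and (\ref{van}) all these triangles split. Hence $\colim_rM(Q_T(a+re_1))=\colim_cN_c$ is the right-hand side of the proposition.

(iv) {\em Comparison with the stack.} We first check, as in \cite{BGL,HP1}, that
\begin{equation}\label{div}
\colim_lM(Q_T(l,\dots,l))\cong M(\B_T(n,d)).
\end{equation}
Colimits commute, so it is enough to do this over an open substack $U\subset\B_T(n,d)$ of finite type. Fix a reduced divisor $D$ on $C$, of degree $c$ say. For large $l$ we have $H^1(E^*(lo-D))=0$ for all $E$ in $U$. Then the part of $Q_T(l,\dots,l)$ over $U$ is the locus of injective maps in the vector bundle with fibre $\Hom(E,V)$, and this fibre surjects onto $\Hom(E|_D,V|_D)$. The determinant of a non-injective map vanishes at each of the $c$ geometric points of $D$, so such maps have codimension at least $c$. As $c$ can be arbitrarily large, (c) gives (\ref{div}).

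After reordering the summands of $V$, the connectivity estimate in (iii) applies to every $e_i$. So $M(Q_T(a))\to M(Q_T(l,\dots,l))$ is $(m-2g)$-connected for all $l\geq\max a_i$, and by (\ref{div}) so is $M(Q_T(a))\to M(\B_T(n,d))$. Replacing $a$ by $a+re_1$ replaces $m$ by $m+r$. Therefore $\colim_rM(Q_T(a+re_1))\to M(\B_T(n,d))$ is an isomorphism, and (iii) completes the proof.
\end{pf}

We turn to the second approximation. Let $E$ be semistable of rank $n$ and degree $d$. Call a linear map $\phi:E_o\to k^N$ {\em nondegenerate} if, over $\bar k$, it is nonzero on the fibre at $o$ of every nonzero subbundle of slope $d/n$. Let $\PN(n,d)$ be the stack of pairs $(E,\phi)$ with $\phi$ nondegenerate. The definition makes sense for a family of curves with a section $o$ over a base $S$. The next lemma is familiar over $\mathbf{C}$ (compare \cite{MR}), and we check it in the generality we need.

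\begin{lem}\label{framed}
Let $S$ be the spectrum of a field or of a finitely generated ring. Then $\PN(n,d)$ is a smooth projective $S$-scheme.
\end{lem}

\begin{pf}
Twisting by a multiple of $o$, we may assume that $d>n(2g-1)$. Let $H$ be free of rank $d+n(1-g)$ and let $G=GL(H)$. Then $\B^{ss}(n,d)=[R/G]$, where $R$ parametrises the semistable quotients $E$ of $H\otimes\OO_C$ for which $H\to H^0(E)$ is an isomorphism. The quotient map $R\to R/\!/G$ is affine and $R/\!/G$ is projective over $S$ \cite{La}. The pairs $(E,\phi)$ with $\phi$ arbitrary form a vector bundle $R'$ over $R$, which is closed in $R\times\Hom(H,\OO_S^N)$. Scalars act trivially on $R$ and with weight $-1$ on the fibres, so $R'/\!/G=R/\!/G$. Hence the quotient of $R'$ with respect to the character $\chi=\det^{-1}$ is projective over $S$ \cite{Se}.

A geometric point of $R'$ is $\chi$-semistable if and only if $\langle\chi,\lambda\rangle\geq0$ for every one-parameter subgroup $\lambda$ along which it has a limit in $R'$ as $t\to0$ \cite[Proposition 2.5]{Ki}. Suppose that $(E,\phi)$ has such a limit, and let $H_{\geq w}$ be the sum of the weight spaces of weight at least $w$. The limit of $E$ is the associated graded of the filtration by the subsheaves which the $H_{\geq w}$ generate \cite[Lemma 4.4.3]{HL}. As the limit is semistable, each of these subsheaves is zero or a subbundle of slope $d/n$. As $\phi$ has a limit, it vanishes on $H_{\geq1}$. If $\phi$ is nondegenerate this forces $H_{\geq1}=0$, so $\langle\chi,\lambda\rangle\geq0$. Conversely, suppose that $\phi$ vanishes on a nonzero subbundle $E'$ of slope $d/n$. Let $\lambda$ have weight $1$ on $H^0(E')$ and weight $0$ on a complement. Then the limit exists and $\langle\chi,\lambda\rangle<0$. So $\PN(n,d)$ is the quotient stack of the $\chi$-semistable locus, and in particular it is smooth.

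The image of a nonzero endomorphism of $E$ is a subbundle of slope $d/n$. So for nondegenerate $\phi$ the linear map $\End E\to\Hom(E_o,k^N)$, $f\mapsto\phi f_o$, is injective. The automorphism group schemes of $\PN(n,d)$ are therefore trivial, and it is an algebraic space. An algebraic space is isomorphic to its adequate moduli space, which here is the projective quotient above \cite[Theorems 4.3.1 and 9.1.4]{Al}.
\end{pf}

For a type $\mu$ of rank $n$ and degree $d$, and for $N\geq n$, put
\[Y^\mu=T\times_{\Pic^d}\prod_{j=1}^s\B^{ss}(n_j,d_j),\qquad
Y^\mu_N=T\times_{\Pic^d}\prod_{j=1}^s\PN(n_j,d_j),\]
where the maps to $\Pic^d$ are given by $\bigotimes\det E_j$. These maps are smooth, so $Y^\mu_N$ is a smooth projective variety. Note that $Y^{\mu_0}=\B^{ss}_T(n,d)$. The variety $Y^\mu_N$ is open in the vector bundle $\WN\to Y^\mu$ with fibre $\bigoplus_j\Hom((E_j)_o,k^N)$. It contains the locus where every $\phi_j$ is injective, so
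\begin{equation}\label{codim}
\operatorname{codim}(\WN\setminus Y^\mu_N)\geq N-n+1.
\end{equation}

\begin{prop}\label{pure}
The motive $M(Y^\mu)$ is pure. For each $N\geq n$ there is a pure motive $A$ with $M(Y^\mu)\cong M(Y^\mu_N)\oplus A\{N-n+1\}$.
\end{prop}

\begin{pf}
The inclusion $k^N\subset k^{N+1}$ embeds $Y^\mu_N$ in $Y^\mu_{N+1}$, and (\ref{codim}) gives $M(Y^\mu)=\colim_NM(Y^\mu_N)$. Let $\Gm$ act on $Y^\mu_{N+1}$ by scaling the last coordinate of $k^{N+1}$. Consider the open set where the first $N$ coordinates of each $\phi_j$ are already nondegenerate. It is a vector bundle over $Y^\mu_N$ on which $\Gm$ acts by scalars. So $Y^\mu_N$ is a union of fixed components and this open set is the union of their cells. By (\ref{codim}) every other cell has codimension at least $N-n+1$. Lemma \ref{split} now shows that $M(Y^\mu_N)\to M(Y^\mu_{N+1})$ is split injective, and that its complement is a finite sum of motives $M(F)\{c\}$ with $F$ smooth and projective and $c\geq N-n+1$. Taking the colimit gives the result.
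\end{pf}

The two approximations combine as follows.

\begin{thm}\label{motive}
For all $n$, $d$ and $T$ there is an isomorphism of pure motives
\begin{equation}\label{hn}
\bigoplus_\mu M(Y^\mu)\{d_\mu\}\cong M(T)\otimes M(B\Gm)\otimes\bigotimes_{i=1}^{n-1}\Bigl(\bigoplus_{m\geq0}M(C^{(m)})\{im\}\Bigr).
\end{equation}
For $T=\Pic^d$ we have $M(T)\cong M(J)$ and $M(Y^\mu)=\bigotimes_jM(\B^{ss}(n_j,d_j))$.
\end{thm}

\begin{pf}
The bundles of type $\mu$ form a locally closed substack of $\B(n,d)$, and the types can be enumerated so that the initial unions of strata are open and of finite type. The Harder--Narasimhan filtration is unique, and it has no infinitesimal deformations because there are no nonzero maps from one of its terms to the corresponding quotient. So in every characteristic the stratum is the stack of filtered bundles with semistable quotients of ranks $n_j$ and degrees $d_j$. This is a tower of vector bundle stacks over $\prod_j\B^{ss}(n_j,d_j)$. It is therefore smooth over $\Pic^d$, and by Riemann--Roch it has codimension $d_\mu$.

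After base change we obtain a stratification of $\B_T(n,d)$ by smooth substacks of codimension $d_\mu$ and motive $M(Y^\mu)$. Only finitely many types have a given $d_\mu$. By Proposition \ref{pure} and Lemma \ref{split} the left-hand side of (\ref{hn}) is $M(\B_T(n,d))$, and Proposition \ref{bun} identifies this with the right-hand side.
\end{pf}

\section{Hodge Numbers}

Over a perfect field, Chow correspondences with integer coefficients act on the Hodge cohomology of smooth projective varieties, compatibly with composition and products \cite{CR}. So $X\mapsto H^q(X,\Omega^p)$ extends to an additive functor on effective Chow motives, and the twist $\{1\}$ shifts the bidegree by $(1,1)$. By compactness, a morphism of pure motives is a matrix of morphisms of Chow motives with finitely many nonzero entries in each column. Only finitely many summands of a pure motive contribute to a given bidegree. Hence the functor extends to pure motives, and a pure motive $A$ has a Hodge--Poincar\'e series $HP(A)\in\Z[[x,y]]$ which depends only on its isomorphism class.

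The stacks $Y^\mu$ also have Hodge cohomology of their own. For a smooth quotient stack $X=[R/G]$ over an affine base $S$, the group $H^q(X,\Omega^p)$ is the cohomology of the sheaves of relative $p$-forms on the simplicial scheme $R\times G^\bullet$. Equivalently it is $H^q(X,\bigwedge^p\mathbf{L}_X)$, where $\mathbf{L}_X$ is the cotangent complex $\Omega^1_R\to\mathfrak{g}^*\otimes\OO_R$ \cite{To,KP}. Hodge cohomology is not homotopy invariant, so we must check that the two notions agree. We use a weight argument of the kind found in \cite{Te}.

\begin{lem}\label{compare}
Let $S$ be an affine noetherian scheme, let $C\to S$ have a section, and let $T$ be smooth and projective over $S$. Then
\[H^q(Y^\mu,\Omega^p)\to H^q(Y^\mu_N,\Omega^p)\]
is an isomorphism for all $p$ and all $q<N-n$. In particular $HP(Y^\mu)=HP(M(Y^\mu))$ over a perfect field.
\end{lem}

\begin{pf}
Write $Y^\mu=[R/G]$, using the presentations in the proof of Lemma \ref{framed}. The diagonal scalars $\Gm\subset G$ are central and act trivially on $R$. They act with weight $0$ on $\mathbf{L}_{Y^\mu}$ and with weight $1$ on the dual bundle $\WN^*$. The direct image on $Y^\mu$ of $\bigwedge^p\mathbf{L}_{\WN}$ has a finite filtration with graded pieces
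\[\bigoplus_{j\geq0}\ {\textstyle\bigwedge^{p-i}}\mathbf{L}_{Y^\mu}\otimes{\textstyle\bigwedge^i}\WN^*\otimes\operatorname{Sym}^j\WN^*,\qquad0\leq i\leq p.\]
The term indexed by $(i,j)$ has weight $i+j$. As $\Gm$ is linearly reductive over any base, a complex of nonzero weight has no cohomology on $[R/G]$. Only $i=j=0$ survives, so $Y^\mu$ and $\WN$ have the same Hodge cohomology.

On each term of the simplicial scheme presenting $\WN$ the sheaf $\Omega^p$ is locally free, and (\ref{codim}) holds in every fibre over $S$. So the local cohomology of $\Omega^p$ along the complement of $Y^\mu_N$ vanishes in degrees at most $N-n$. The same then holds for the total complex, which proves the first assertion. The second follows from Proposition \ref{pure} on letting $N\to\infty$.
\end{pf}

We also need Macdonald's formula \cite{Mac}. Its usual proof takes invariants under a symmetric group, which is not exact in small characteristic. We use instead the transfer argument of Dold \cite{Do}.

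\begin{lem}\label{sym}
Let $k$ be algebraically closed. The map $\iota:C^{(m-1)}\to C^{(m)}$, $D\mapsto D+o$, has a left inverse in the category of integral Chow motives, and
\[\sum_{m\geq0}HP(C^{(m)})\,t^m=\frac{(1+xt)^g(1+yt)^g}{(1-t)(1-xyt)}.\]
\end{lem}

\begin{pf}
Let $\tau_{m,r}$ be the correspondence from $C^{(m)}$ to $C^{(r)}$ given by $C^{(r)}\times C^{(m-r)}$, which is finite and flat over $C^{(m)}$. Put $\tau_{m,-1}=0$. The pullback of the divisor $\iota(C^{(m-1)})$ to $C^{(r)}\times C^{(m-r)}$ is the sum, with multiplicity one, of the loci where the first or the second divisor contains $o$. Hence
\[\tau_{m,r}\,\iota=\tau_{m-1,r}+\iota\,\tau_{m-1,r-1}\qquad(0\leq r<m).\]
So for $\rho=\sum_{j=1}^m(-1)^{j-1}\iota^{j-1}\tau_{m,m-j}$ the sum $\rho\iota$ telescopes to $\tau_{m-1,m-1}$, which is the identity.

The formula is known in characteristic zero, so suppose that $k$ has positive characteristic, and lift $(C,o)$ to the Witt vectors $W(k)$. Let $\mathcal{K}^p_r$ be the kernel of the surjection $\Omega^p_{C^{(r)}}\to\iota_*\Omega^p_{C^{(r-1)}}$ on the lifted symmetric power, with $C^{(-1)}$ empty. It is flat over $W(k)$ and its formation commutes with base change. On each geometric fibre $\iota^*$ is surjective on Hodge cohomology, by the first part. So on each fibre
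\[h^{p,q}(C^{(m)})=\sum_{r=0}^mh^q(\mathcal{K}^p_r).\]
By semicontinuity each term on the right is at least as large on the special fibre as on the generic one. For $m\geq2g-1$ the left-hand side is the same on both fibres, since $C^{(m)}$ is a projective bundle over an abelian variety. So every term is the same on both fibres, and hence so is $h^{p,q}(C^{(m)})$ for every $m$.
\end{pf}

We come to the main result.

\begin{thm}\label{main}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over an arbitrary field, and define $F_{n,d}$ by (\ref{rec}). For all $n\geq1$ and all $d$,
\[HP(\B^{ss}(n,d))=F_{n,d},\qquad HP(\B^{ss}_\Lambda(n,d))=\frac{F_{n,d}}{(1+x)^g(1+y)^g}.\]
If $n$ and $d$ are coprime, then
\[HP(\mnd)=(1-xy)F_{n,d},\qquad HP(\mond)=\frac{(1-xy)F_{n,d}}{(1+x)^g(1+y)^g}.\]
\end{thm}

\begin{rem}
Over $\mathbf{C}$ the spaces $\mond$ and $\mnd$ can be compared by means of the covering $\mond\times J\to\mnd$. This covering is inseparable when the characteristic divides $n$. We avoid it by allowing $T$ to vary in the induction below.
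\end{rem}

\begin{pf}
We may assume that $k$ is algebraically closed. Put $L=xy$ and $Z(t)=\sum_mHP(C^{(m)})t^m$, and define $\Phi_{n,d}$ inductively by
\begin{equation}\label{phi}
\Phi_{n,d}=\frac1{1-L}\prod_{i=1}^{n-1}Z(L^i)-\sum_{\mu\neq\mu_0}L^{d_\mu}HP(J)^{s-1}\prod_{j=1}^s\Phi_{n_j,d_j}.
\end{equation}
We claim that for every smooth projective $T$ over $\Pic^d$,
\begin{equation}\label{claim}
HP(M(\B^{ss}_T(n,d)))=HP(T)\,\Phi_{n,d}.
\end{equation}
Assume this in ranks less than $n$, and let $\mu\neq\mu_0$. The smooth projective variety
\[T'=T\times\prod_{j<s}\PN(n_j,d_j)\]
maps to $\Pic^{d_s}$: we take the image of the point of $T$ and divide by $\bigotimes_{j<s}\det E_j$. With this map $Y^\mu_N=T'\times_{\Pic^{d_s}}\PN(n_s,d_s)$, so $Y^\mu_N$ approximates $\B^{ss}_{T'}(n_s,d_s)$ as well as $Y^\mu$. Proposition \ref{pure} and the inductive hypothesis give, modulo $L^{N-n+1}$,
\[HP(M(Y^\mu))\equiv HP(Y^\mu_N)\equiv HP(T')\,\Phi_{n_s,d_s}.\]
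They also give $HP(\PN(n_j,d_j))\equiv HP(J)\Phi_{n_j,d_j}$. Applying the K\"unneth formula to $T'$ and letting $N\to\infty$, we find that
\[HP(M(Y^\mu))=HP(T)\,HP(J)^{s-1}\prod_{j=1}^s\Phi_{n_j,d_j}.\]
Now (\ref{claim}) follows on applying $HP$ to (\ref{hn}). This includes the case $n=1$, where $\mu_0$ is the only type.

We have $HP(J)=(1+x)^g(1+y)^g$. By Lemma \ref{sym}, multiplying (\ref{phi}) by $HP(J)$ turns it into (\ref{rec}), so $F_{n,d}=HP(J)\Phi_{n,d}$. Taking $T=\Pic^d$ and $T=[\Lambda]$ in (\ref{claim}), and using Lemma \ref{compare}, gives the formulas for the stacks. When $n$ and $d$ are coprime there is a universal bundle, so $\B^{ss}(n,d)\cong\mnd\times B\Gm$ over $\Pic^d$. Since $HP(M(B\Gm))=1/(1-xy)$, the last two formulas follow.
\end{pf}

As no characteristic is excluded, we can pass to families.

\begin{thm}\label{family}
Let $S$ be a noetherian scheme and $C\to S$ a smooth projective family of geometrically connected curves of genus $g\geq2$. Let $\pi:X\to S$ be the relative version of $\B^{ss}(n,d)$ or $\B^{ss}_\Lambda(n,d)$, or, for coprime $n$ and $d$, of $\mnd$ or $\mond$. Then the sheaves $R^q\pi_*\Omega^p_{X/S}$ are locally free, of the ranks given by Theorem \ref{main}, and commute with noetherian base change. The relative Hodge--de Rham spectral sequence degenerates at $E_1$.
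\end{thm}

\begin{pf}
The assertions are \'etale local on $S$, and the stack of triples $(C,o,\Lambda)$ is smooth over $\Z$. So we may assume that $S$ is affine and that the family, together with a section, is pulled back from an affine scheme $S_0$ which is smooth over $\Z$.

Over $S_0$ the moduli spaces are smooth and projective, and by Theorem \ref{main} their fibres have constant Hodge numbers. As $S_0$ is reduced, Grauert's theorem shows that their Hodge sheaves are locally free and commute with all base change. The same argument applies to $Y^{\mu_0}_N$ in degrees $q<N-n$, by Lemmas \ref{framed} and \ref{compare}. Applying Lemma \ref{compare} over $S_0$ and over $S$, with $N$ large, gives the statement for the stacks.

Over $S_0\otimes\Q$ the spectral sequence of a smooth projective family degenerates, by Hodge theory. So does that of the stack, since its $E_1$ page agrees with that of $Y^{\mu_0}_N$ in any given range once $N$ is large. Over $S_0$ the $E_1$ terms are torsion-free, so by induction on $r$ all the differentials $d_r$ vanish there too. Over $S$ the differentials are $\OO_S$-linear and the $E_1$ terms are generated by classes pulled back from $S_0$. So they vanish over $S$ as well.
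\end{pf}

\section{Calculations}

From now on $k$ is algebraically closed of positive characteristic, and $n$ and $d$ are coprime. Because (\ref{hn}) is an isomorphism with integer coefficients, it determines crystalline cohomology up to isomorphism, and not merely up to isogeny.

Let $K$ be the Grothendieck ring of torsion-free $F$-crystals over $k$, with relations given by direct sums only. The endomorphism ring of an $F$-crystal is a finite algebra over the Witt vectors of the prime field. So the Krull--Schmidt theorem holds, and two $F$-crystals with the same class in $K$ are isomorphic. For $X$ smooth and projective put
\[CP(X)=\sum_i\,[H^i_{\rm cris}(X/W(k))/\mbox{torsion}]\,z^i\in K[[z]].\]
Write $\HH=H^1_{\rm cris}(C/W(k))$, and now let
\[L=[W(k)(-1)]z^2,\qquad\lambda_a=[{\textstyle\bigwedge^a}\HH]z^a,\qquad\lambda(t)=\sum_{a=0}^{2g}\lambda_at^a.\]

\begin{cor}\label{cris}
The crystalline cohomology of $\mnd$ and $\mond$ is torsion-free. Define $\Phi_{n,d}\in K[[z]]$ by (\ref{phi}), with $\lambda(1)$ in place of $HP(J)$ and with $Z(t)=\lambda(t)/((1-t)(1-Lt))$. Then
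\[CP(\mond)=(1-L)\Phi_{n,d},\qquad CP(\mnd)=\lambda(1)\,CP(\mond).\]
In particular:

(a) for $n=2$ there is an isomorphism of $F$-crystals
\[H^*_{\rm cris}(\M_\Lambda(2,d)/W(k))\cong\bigoplus_{a=0}^{g-1}\ \bigoplus_{0\leq i,j<g-a}({\textstyle\bigwedge^a}\HH)(-a-i-2j),\]
in which the summand indexed by $(a,i,j)$ lies in degree $3a+2i+4j$;

(b) for $n=3$ the class $CP(\M_\Lambda(3,d))$ is
\[\frac{\lambda(L)\lambda(L^2)-L^{2g-1}(1+L)^2\lambda(1)\lambda(L)+L^{3g-1}(1+L+L^2)\lambda(1)^2}{(1-L)(1-L^2)^2(1-L^3)}.\]
\end{cor}

\begin{pf}
Lift $(C,\Lambda)$ to $W(k)$. The crystalline cohomology of either moduli space is the de Rham cohomology of its lift, which is free by Theorem \ref{family}.

Chow correspondences act on crystalline cohomology modulo torsion, compatibly with Frobenius, because cycle classes and Poincar\'e duality are defined integrally \cite{GM,Gr}. So $CP$ extends to pure motives just as $HP$ does. The proof of (\ref{claim}) used only additivity, the K\"unneth formula and the effect of the twist $\{1\}$, so it applies to $CP$. We have $CP(J)=\lambda(1)$, and it remains to show that
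\begin{equation}\label{symcris}
H^i_{\rm cris}(C^{(m)}/W(k))\cong\bigoplus_{a+2j=i,\ a+j\leq m}({\textstyle\bigwedge^a}\HH)(-j),
\end{equation}
where $a,j\geq0$. The two sides have the same rank, by Macdonald's formula. If $i\leq m$, the projective bundle formula identifies the right-hand side with $H^i_{\rm cris}(C^{(m')}/W(k))$ for large $m'$. The left-hand side is a direct summand of this by Lemma \ref{sym}, so the two are isomorphic. The same lemma shows that the left-hand side is torsion-free for every $i$. The case $i>m$ then follows from Poincar\'e duality, since the perfect pairing on $\HH$ gives $(\bigwedge^a\HH)^*\cong(\bigwedge^a\HH)(a)$. This proves (\ref{symcris}).

(a) We have $\Phi_{1,d}=1/(1-L)$. For $n=2$ and $d$ odd, the unstable types have $d_\mu=g+2r$ with $r\geq0$, each value occurring once. So
\[CP(\M_\Lambda(2,d))=\frac{\lambda(L)-L^g\lambda(1)}{(1-L)(1-L^2)}.\]
The pairing into $\bigwedge^{2g}\HH$, together with the self-duality just used, gives $\lambda_{2g-a}=L^{g-a}\lambda_a$. In the numerator the terms in $\lambda_g$ cancel. For $a<g$ the terms in $\lambda_a$ and $\lambda_{2g-a}$ add up to $\lambda_aL^a(1-L^{g-a})(1-L^{2g-2a})$. Dividing by $(1-L)(1-L^2)$ gives the class of the stated sum, and the class determines the crystal.

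(b) Zagier's solution \cite{Z} of the Harder--Narasimhan recursion is a formal identity, so it applies to (\ref{phi}). For $n=3$ it expresses $(1-L)\Phi_{3,d}$ as
\[Z(L)Z(L^2)-\frac{L^{2g-1}(1+L)\lambda(1)Z(L)}{(1-L)(1-L^3)}+\frac{L^{3g-1}\lambda(1)^2}{(1-L)^2(1-L^2)^2},\]
and we put this over a common denominator.
\end{pf}

\section{The Newton Polygon}

A smooth projective variety $X$ is {\em ordinary} if $H^q(X,d\Omega^p)=0$ for all $p$ and $q$. When its crystalline cohomology is torsion-free, this holds if and only if the Newton polygon of $H^i_{\rm cris}$ equals the polygon of the Hodge numbers $h^{p,i-p}$ for every $i$ \cite[Proposition 7.3]{BK}. The Newton polygons are recorded by
\[NP(X)=\sum_i\sum_\sigma x^\sigma y^{i-\sigma},\]
where $\sigma$ runs, with multiplicity, over the slopes of Frobenius on $H^i_{\rm cris}$. The criterion then reads $NP(X)=HP(X)$.

\begin{cor}\label{ord}
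Let $n\geq2$ and let $d$ be coprime to $n$. Each of $\mnd$ and $\mond$ is ordinary if and only if $C$ is ordinary.
\end{cor}

\begin{pf}
The criterion applies by Corollary \ref{cris}. Let $\sigma_1,\dots,\sigma_{2g}$ be the slopes of $\HH$. We obtain $NP$ from the formulas of that corollary by substituting
\[L\mapsto xy,\qquad\lambda(t)\mapsto\prod_{j=1}^{2g}(1+x^{\sigma_j}y^{1-\sigma_j}t).\]
If $C$ is ordinary the product is $(1+xt)^g(1+yt)^g$, so $NP=HP$ for both spaces by Theorem \ref{main}.

For the converse, note that $d_\mu\geq2$ for $\mu\neq\mu_0$, so the unstable types do not contribute to (\ref{phi}) in degrees at most $3$. The first term of (\ref{phi}) gives $H^1_{\rm cris}(\mnd)\cong\HH$ and $H^3_{\rm cris}(\mond)\cong\HH(-1)$. An ordinary variety has integral slopes. So if either space is ordinary, every $\sigma_j$ is $0$ or $1$, and $C$ is ordinary.
\end{pf}

\begin{rem}
Two questions are not settled here. First, we do not know whether summands can be cancelled in (\ref{hn}). So although that isomorphism determines the Hodge and crystalline cohomology of $\mnd$, we do not claim that it determines the integral Chow motive of $\mnd$ up to isomorphism.

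Secondly, one would like Theorem \ref{family} for other reductive groups $G$, with the ranks found in \cite{LS}. Some primes must then be excluded. The trivial bundle and evaluation at $o$ exhibit $BG$ as a retract of the stack of semistable $G$-bundles. For $G=SO(r)$ with $r\geq3$, the group $H^2(BG,\Omega^1)$ is zero in characteristic zero and nonzero in characteristic two \cite{To}. So over the $2$-adic integers the Hodge cohomology of this stack cannot be both free and compatible with base change. We have not determined which primes must be excluded for a general $G$.
\end{rem}

\end{document}
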